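\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hilb}{\mathsf{Hilb}^n(\mathbb{C}^2)}
\newcommand{\Sym}{\mathsf{Sym}^n(\mathbb{C}^2)}
\newcommand{\Part}{\mathrm{Part}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

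\begin{document}

\title[Higher genus correspondences for $\Hilb$]{The higher genus correspondences for $\Hilb$\\ and the determinant of the $\mathsf{R}$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande and Tseng proved that four equivariant theories agree in all genera: the Gromov-Witten theories of $\Hilb$ and $\Sym$, and the Gromov-Witten and stable pairs theories of the universal local curve. We give a short algebraic proof, which also yields rationality in $q$. The characteristic polynomial of quantum multiplication by the divisor is shown to be absolutely irreducible when the equivariant parameters are treated as variables. It follows that each theory is determined by the determinant of its $\RR$-matrix. The determinant is independent of $q$, and its values for $\Hilb$ and $\Sym$ agree by a count of hooks. The proof uses no analytic continuation, asymptotic analysis, or Macdonald polynomials.
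\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Quantum cohomology}
Let $\T=(\CC^*)^2$ act on $\CC^2$ with tangent weights $t_1,t_2$ at the origin, and hence on the Hilbert scheme $\Hilb$ of $n$ points. Our conventions are those of \cite{op,pt}.

Let $\cF^n$ be the space of symmetric functions of degree $n$ over $\Q$. For $k>0$, let $\alpha_{-k}$ be multiplication by the power sum $\mathsf{p}_k$, and let $\alpha_k=k\,\partial/\partial\mathsf{p}_k$. For a partition $\mu\in\Part(n)$ of length $\ell(\mu)$, set
$$|\mu\rangle=\frac{1}{\zz(\mu)}\prod_j\mathsf{p}_{\mu_j}\,,\qquad \zz(\mu)=|\Aut(\mu)|\prod_j\mu_j\,.$$
The Nakajima basis identifies $H^*_\T(\Hilb)$ with $\cF^n\otimes\Q[t_1,t_2]$, where $|\mu\rangle$ has complex degree $n-\ell(\mu)$. The unit, the first Chern class of the tautological bundle,\footnote{For $n=1$, read $D=0$.} and the pairing are
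$$\one=|1^n\rangle\,,\qquad D=-|2,1^{n-2}\rangle\,,\qquad \eta(\mu,\nu)=\frac{(-1)^{n-\ell(\mu)}}{(t_1t_2)^{\ell(\mu)}}\frac{\delta_{\mu\nu}}{\zz(\mu)}\,.$$
By \cite{op}, quantum multiplication by $D$ is the operator
\begin{equation}\label{M}
\MM=\MM_0+(t_1+t_2)\,\BB\,,
\end{equation}
where
\begin{align*}
\MM_0&=-(t_1+t_2)\sum_{k>0}\frac{k-1}{2}\,\alpha_{-k}\alpha_k+\frac12\sum_{k,l>0}\Big[t_1t_2\,\alpha_{k+l}\alpha_{-k}\alpha_{-l}-\alpha_{-k-l}\alpha_k\alpha_l\Big]\,,\\
\BB&=\sum_{k>0}f_k\,\alpha_{-k}\alpha_k-nf_1\,,\qquad f_k=\frac{k(-q)^k}{(-q)^k-1}\,.
\end{align*}

\subsection{Higher genus}
Let $2g-2+r>0$, and let $\pi:\CC^2\times\mathcal{C}\to\oM_{g,r}$ be the product of $\CC^2$ with the universal curve. Pushing $\T$-equivariant virtual classes forward to $\oM_{g,r}$ defines four systems of classes, each with $r$ insertions.
\begin{itemize}
\item $\Omega_{g,r}$ counts stable maps to $\Hilb$. A map of degree $d$ against $D$ has weight $q^d$.
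\item $\widetilde\Omega_{g,r}$ counts stable maps to the orbifold $\Sym=[(\CC^2)^n/S_n]$. A map with $b$ additional unordered markings of type $(2,1^{n-2})$ has weight $u^b$.
\item $\Lambda_{g,r}$ counts stable pairs of degree $n$ on the fibers of $\pi$, relative to the nodes and markings. A pair of Euler characteristic $d+n(1-g)$ has weight $q^d$.
\item $\widetilde\Lambda_{g,r}$ counts relative stable maps of degree $n$ to the same fibers, with possibly disconnected domain and no contracted connected component. A map whose branch divisor away from the nodes and markings has degree $b$ has weight $u^b$.\footnote{This is the weight used in \cite{bp,ipt}. The further factor $1/b!$ printed in \cite[Section 4.2]{pt} must be omitted for the divisor equation to hold.}
\end{itemize}
In $\widetilde\Omega$ and $\widetilde\Lambda$, let $I_\mu$ denote the insertion with monodromy, or ramification profile, $\mu$ and identity cohomology weights. We regard all four theories as defined on $\cF^n$ by
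\begin{equation}\label{ident}
|\mu\rangle=(-i)^{\ell(\mu)-n}I_\mu\,,\qquad -q=e^{iu}\,.
\end{equation}
Each theory then has pairing $\eta$. Our starting point is the genus 0 calculation: for each of the four theories $\Theta$,
\begin{equation}\label{genus0}
\Theta_{0,3}(v,w,\one)=\eta(v,w)\,,\qquad \Theta_{0,3}(v,w,D)=\eta(\MM v,w)\,.
\end{equation}
See \cite{op} for $\Omega$, \cite{bg} for $\widetilde\Omega$, \cite{op2} and \cite[Section 5]{mpt} for $\Lambda$, and \cite{bp} for $\widetilde\Lambda$. The prefactor in \eqref{ident} is that of \cite{bg} as corrected in \cite{pt}.

\subsection{The correspondences}
We give a new proof of the main results of Pandharipande and Tseng \cite[Theorems 2, 4, and 5]{pt}, at the level of classes on $\oM_{g,r}$.

\begin{thm}\label{crc}
Every class $\Omega_{g,r}(\mu^1,\ldots,\mu^r)$ is the Taylor expansion of an element of
$$H^*(\oM_{g,r},\Q)\otimes\Q(q)[t_1^{\pm1},t_2^{\pm1}]$$
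with no pole at $q=-1$, and $\Omega=\widetilde\Omega$ under \eqref{ident}. In particular, for $-q=e^{iu}$,
$$\big\langle\mu^1,\ldots,\mu^r\big\rangle_g^{\Hilb}=(-i)^{\sum_j(\ell(\mu^j)-n)}\,\big\langle I_{\mu^1},\ldots,I_{\mu^r}\big\rangle_g^{\Sym}\,.$$
\end{thm}

\begin{thm}\label{triangle}
We have $\Lambda=\Omega$ and $\widetilde\Lambda=\widetilde\Omega$. Hence all four theories agree under \eqref{ident}.
\end{thm}

By the Givental-Teleman classification, Theorem \ref{crc} amounts to the equality of two $\RR$-matrices, one known at $q=0$ and the other at $q=-1$. The comparison in \cite[Sections 7--9]{pt} is analytic. The $\RR$-matrix is realized as the asymptotic expansion of a solution of the quantum differential equation along a path from $0$ to $-1$. The endpoint is evaluated by the connection formula of Okounkov and Pandharipande \cite{op3} and a limit of Macdonald polynomials. That formula rests in turn on the GW/DT correspondence for the bundles $\cO(a)\oplus\cO(b)$ over $\mathbb{P}^1$.

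Rationality is treated separately in \cite{pt}. As reported in \cite{ipt}, the published argument has a gap, which is filled in a revision of 2025. A stronger rationality property is proven in \cite[Section 9.2]{n3}, a paper which takes Theorem \ref{crc} as input to treat exceptional curve classes for all projective surfaces.\footnote{We have not consulted these two later rationality arguments, and we make no use of them.} Nesterov has also obtained the two comparisons of Theorem \ref{triangle} by wall-crossing \cite{n1,n2}.

\subsection{Rigidity}
We will compare only the determinants of the two $\RR$-matrices. Let $K$ be a field containing $\CC(q)$, with a derivation $\partial$ extending $q\frac{d}{dq}$. Extend $\partial$ to $K(t_1,t_2)$ by $\partial t_1=\partial t_2=0$. A cohomological field theory (CohFT) $\Theta$ with unit on
$$\big(\cF^n\otimes K(t_1,t_2),\,\eta,\,\one\big)$$
is {\em admissible over $K$} if it satisfies \eqref{genus0} and the divisor equation
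\begin{equation}\label{divisor}
p_*\Theta_{g,r+1}(v_1,\ldots,v_r,D)=\partial\,\Theta_{g,r}(v_1,\ldots,v_r)\,,\qquad v_j\in\cF^n\,.
\end{equation}
Here and below, $p:\oM_{g,r+1}\to\oM_{g,r}$ forgets the last marking.

\begin{thm}\label{rigid}
An admissible {\em CohFT} is semisimple, and its $\RR$-matrix satisfies $\partial\det\RR=0$. Two admissible {\em CohFTs} over $K$ with the same $\det\RR$ are equal.
\end{thm}

The order in which the variables are adjoined matters. Over $\CC(t_1,t_2)((q))$, the operator $\MM$ is diagonalizable, and the divisor equation leaves a constant of integration for each eigenvalue. The geometric theory, however, is defined over the smaller field $\CC((q))(t_1,t_2)$. There $\MM$ is irreducible, and the constants are forced to coincide. For example, when $n=2$,
$$\det(y-\MM)=y^2-\frac{q+1}{q-1}\,(t_1+t_2)\,y+t_1t_2$$
defines a nonsingular conic in the variables $y,t_1,t_2$.

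\subsection{Plan of proof}
Section \ref{cohft} recalls the classification and derives the differential equation for $\RR$. Irreducibility and Theorem \ref{rigid} are proven in Section \ref{spectrum}. In Section \ref{restricted}, we match the determinants at $q=0$ and $u=0$. We then apply Theorem \ref{rigid} over fields containing both $\CC((q))$ and $\CC((u))$, which gives the rationality and the equality of Theorem \ref{crc} at once. Local curves enter only in Section \ref{local}.

\subsection{Acknowledgments}
The use of the classification, the values of the $\RR$-matrices at $q=0$ and $u=0$, and the geometric strategy of Section \ref{local} come from \cite{pt}. We prove what we need of them and assume no result of that paper. Section \ref{recover} follows Teleman's construction \cite{t}, and Proposition \ref{ode}(i) is Givental's flatness equation \cite{giv}. The triangularity of $\MM$ at $t_2=0$ and the expansion along $t_1+t_2=0$ are both used in \cite{op,op3}. Detecting factors by the linearity of a sum of roots is the trace test of numerical algebraic geometry \cite{svw}. Lemma \ref{hooks} is due to Bessenrodt \cite{bes} and to Bacher and Manivel \cite{bm}. To our knowledge, Proposition \ref{irred}, Theorem \ref{rigid}, and the deduction of Theorem \ref{crc} from them are new.

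\section{Cohomological field theory}\label{cohft}

\subsection{Classification}
Let $\V$ be a finite-dimensional vector space over a field $L$ of characteristic 0, with a nondegenerate symmetric pairing $\eta$ and a vector $\one$. A {\em CohFT with unit} is a system of $S_r$-equivariant maps $\Theta_{g,r}:\V^{\otimes r}\to H^*(\oM_{g,r},L)$ whose pull-backs under the gluing morphisms are given by contraction with $\eta^{-1}$, and which satisfy
$$\Theta_{g,r+1}(v_1,\ldots,v_r,\one)=p^*\Theta_{g,r}(v_1,\ldots,v_r)\,,\qquad\Theta_{0,3}(v,w,\one)=\eta(v,w)\,.$$
The degree 0 part $\omega$ of $\Theta$ is determined by the product $\star$ given by $\eta(v_1\star v_2,v_3)=\Theta_{0,3}(v_1,v_2,v_3)$. The theory is {\em semisimple} if $\V\otimes\overline L$ has a basis of orthogonal idempotents. In that basis, every form $\omega_{g,2}$ is diagonal and nondegenerate.

\vspace{8pt}
\noindent{\bf Givental-Teleman classification} \cite{t}, in the form of \cite{ppz}.\footnote{Our $\RR$ is the $R^{-1}$ of \cite{ppz}. A CohFT has countably many coefficients, so it is defined over a field which embeds in $\CC$. The statement over $L$ therefore follows from the statement over $\CC$.} {\em If $\Theta$ is semisimple, there is a series
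$$\RR(z)=1+\RR_1z+\RR_2z^2+\ldots\in\End(\V\otimes\overline L)[[z]]\,,\qquad\RR(z)\RR^*(-z)=1\,,$$
with the following property. The class $\Theta_{g,r}(v_1,\ldots,v_r)$ is the sum over stable graphs $\Gamma$, with weights $1/|\Aut(\Gamma)|$, of the push-forwards of the contractions of
\begin{itemize}
\item the vector $\RR(\psi_j)v_j$ at the $j$-th leg,
\item the bivector $\big(\eta^{-1}-\RR(\psi')\eta^{-1}\RR(\psi'')^{\top}\big)/(\psi'+\psi'')$ at each edge,
\item the tensor $\omega_{h,s+1}\big(\,\cdot\,,\ldots,\,\cdot\,,\exp_\star\sum_{m>0}a_m\kappa_m\big)$ at each vertex of genus $h$ and valence $s$.
\end{itemize}
The vectors $a_m$ are defined by $\RR(z)\one=\exp_\star\big(-\sum_{m>0}a_mz^m\big)$.}
\vspace{8pt}

In particular, $\star$ and $\RR$ determine $\Theta$.

\subsection{Recovering the $\RR$-matrix}\label{recover}
Suppose the restriction of a class $\gamma$ to $\cM_{g,r}$ is a polynomial in $\kappa_1,\kappa_2,\ldots$ and $\psi_1,\ldots,\psi_r$. Let $\{\gamma\}$ be the result of setting $\psi_1=z$ and all the other variables to $0$. In any fixed degree, the monomials in these classes are linearly independent in $H^*(\cM_{g,r},\Q)$ for large $g$ \cite{mil,loo}. So $\{\gamma\}$ is well-defined to any given order in $z$ once $g$ is large, and formulas involving $\{\gamma\}$ are to be read in that sense. The constant term is defined for all $g$.

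Only the trivial graph contributes over $\cM_{g,r}$, so
\begin{equation}\label{readR}
\big\{\Theta_{g,r}(v_1,\ldots,v_r)\big\}=\omega_{g,r}\big(\RR(z)v_1,v_2,\ldots,v_r\big)\,.
\end{equation}
Take $r=2$ and invert $\omega_{g,2}$. We see that $\RR$ is unique and defined over $L$. Moreover, if $\Theta$ is defined over $\CC(t_1,t_2)[[x]]$ and $\Theta|_{x=0}$ is semisimple, then $\RR$ is regular at $x=0$ and restricts to the $\RR$-matrix of $\Theta|_{x=0}$.

\subsection{Divisor equation}\label{diveq}
Let $m_k(\mu)$ be the number of parts of $\mu$ equal to $k$. At $(t_1,t_2)=(1,0)$, formula \eqref{M} becomes
\begin{equation}\label{triangular}
\MM|\mu\rangle=\Big(c_\mu+\sum_kk\,m_k(\mu)f_k-nf_1\Big)|\mu\rangle+\text{terms of smaller length}\,,
\end{equation}
with $c_\mu\in\Q$. Since $f_k$ vanishes to order exactly $k$ at $q=0$, the functions $1,f_1,f_2,\ldots$ are linearly independent. The diagonal entries in \eqref{triangular} are thus distinct, so $\MM$ has distinct eigenvalues.

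Let $\Theta$ be admissible. The operator $v\star$ commutes with $\MM=D\star$, so it is a polynomial in $\MM$. Hence $\one$ is a cyclic vector for $\MM$, and $v\star$ is the unique such polynomial operator taking $\one$ to $v$. Therefore $\Theta$ is semisimple, and all admissible theories over $K$ have the same product.

\begin{prop}\label{ode}
Let $\RR$ be the $\RR$-matrix of an admissible {\em CohFT}, and let $\GG=[\MM,\RR_1]$. Then
\begin{enumerate}
\item[(i)] $\partial\RR=z^{-1}[\MM,\RR]-\GG\RR$,
\item[(ii)] $\partial\MM-[\MM,\GG]$ commutes with $\MM$,
\item[(iii)] $\partial\det\RR=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply $\{\ \}$ to \eqref{divisor}. The graphs which meet $p^{-1}(\cM_{g,r})$ are the trivial graph and, for $1\leq j\leq r$, the graph with a rational tail carrying the markings $j$ and $r+1$.

In the trivial graph, substitute $\kappa_m=p^*\kappa_m+\psi_{r+1}^m$ and discard $p^*\kappa_m$. The last insertion becomes $D+\xi\psi_{r+1}+O(\psi_{r+1}^2)$ for some vector $\xi$. For $c\geq1$, the push-forward replaces $\psi_{r+1}^c$ by $\kappa_{c-1}$. So $\xi$ contributes with the factor $\kappa_0=2g-2+r$, and the higher terms do not contribute. By the string equation, the term $D$ gives a sum over $j$ in which $\RR(\psi_j)$ is replaced by $\MM(\RR(\psi_j)-1)/\psi_j$.

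In the $j$-th graph with a tail, $\RR(\psi_j)$ is replaced by $(1-\RR(\psi_j))\MM/\psi_j$. The two replacements add up to $[\MM,\RR(\psi_j)]/\psi_j$. Writing $\omega=\omega_{g,r}$ and using \eqref{readR}, we obtain
\begin{multline}\label{master}
(\partial\omega)(\RR v_1,v_2,\ldots)+\omega\big((\partial\RR)v_1,v_2,\ldots\big)=\omega\big(z^{-1}[\MM,\RR]v_1,v_2,\ldots\big)\\
+\sum_{j\geq2}\omega(\RR v_1,\ldots,\GG v_j,\ldots)+\kappa_0\,\omega(\xi\star\RR v_1,v_2,\ldots)\,.
\end{multline}

The $z=0$ term of \eqref{master} is an identity of tensors. Evaluate it on $(\RR v_1,v_2,\ldots)$ and subtract the result from \eqref{master}. Since $\omega_{g,2}$ is nondegenerate, we obtain (i).

Next, take $z=0$, $(g,r)=(0,3)$, and $v_3=D$. Since $\MM$ and $\RR_1$ are self-adjoint, $\GG$ is skew-adjoint. Then \eqref{master} says that $\partial\MM-[\MM,\GG]$ is multiplication by $\GG D+\xi\star D$, which proves (ii). Finally, by (i),
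\[\partial\log\det\RR=z^{-1}\tr\big(\MM-\RR\MM\RR^{-1}\big)-\tr\GG=0\,.\qedhere\]
\end{proof}

\subsection{Targets $\Hilb$ and $\Sym$}
Consider the differential fields
$$K_1=\CC((q))\,,\quad\partial=q\frac{d}{dq}\,,\qquad\qquad K_2=\CC((u))\,,\quad\partial=-i\frac{d}{du}\,.$$
Both extend $\CC(q)$, the second by $q=-e^{iu}$.

\begin{prop}\label{adm}
The coefficients of $\Omega$ and $\widetilde\Omega$ lie in $\Q[[q]][t_1^{\pm1},t_2^{\pm1}]$ and $\CC[[u]][t_1^{\pm1},t_2^{\pm1}]$ respectively. The two theories are admissible over $K_1$ and $K_2$.
\end{prop}

\begin{proof}
The CohFT axioms are standard, see \cite{agv} for orbifolds. Equation \eqref{divisor} is the usual divisor equation for $\Omega$. For $\widetilde\Omega$, it holds by the definition of $u$, since $D=-iI_{(2,1^{n-2})}$.

Both targets are proper over the affine variety $(\CC^2)^n/S_n$, so the evaluation maps are proper. For $r>0$, we may therefore push forward to the product of $\oM_{g,r}$ with the target of the last evaluation map without localizing. Pairing with the last insertion $|\mu\rangle$ introduces only the denominator $(t_1t_2)^{\ell(\mu)}$. The virtual dimension does not depend on $d$ or $b$, so the numerators have bounded degree in $t_1,t_2$. The case $r=0$ follows from the unit axiom, as $p^*$ is injective.
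\end{proof}

\section{The spectrum of $\MM$}\label{spectrum}

\subsection{Two specializations}
We use three standard facts about $\Hilb$, for which see \cite{op}, \cite[Section 2.2]{op3}, and \cite[Chapter VI, Section 10]{mac}.
\begin{enumerate}
\item[(a)] The $\T$-fixed points are indexed by $\Part(n)$. The tautological bundle has Chern roots $-at_1-bt_2$ at $\lambda$, where $(a,b)\in\mathbb{Z}_{\geq0}^2$ runs over the column and row coordinates of the boxes of $\lambda$.
\item[(b)] For $t_1=1$, the class of the fixed point $\lambda$ is proportional to the monic Jack function with parameter $-1/t_2$. The latter specializes to the Schur function $\mathsf{s}_\lambda$ at $t_2=-1$ and to the monomial function $\mathsf{m}_\lambda$ at $t_2=0$.
\item[(c)] The quantum product is defined over $\Q[t_1,t_2][[q]]$. Because of the holomorphic symplectic form, it is independent of $q$ modulo $t_1+t_2$.
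\end{enumerate}

Let $O$ be the local ring of $\Q[t_1,t_2]$ at either $(1,0)$ or $(1,-1)$. At these points, the roots in (a) record the lengths of the columns or of the diagonals of $\lambda$, so the tautological Chern classes separate the fixed points. By Nakayama's lemma, restriction to the fixed points is an isomorphism of rings
$$H^*_\T(\Hilb)\otimes O\ \cong\ O^{\Part(n)}\,.$$
The resulting idempotents $e^0_\lambda$ lift uniquely to idempotents $e_\lambda$ of the quantum product, which form a basis of $\cF^n\otimes O[[q]]$. By uniqueness of lifts over $\Q(t_1,t_2)[[q]]$, both choices of $O$ give the same $e_\lambda$. Define $\theta_\lambda$ and $\phi_\lambda$ by
$$\MM e_\lambda=\theta_\lambda e_\lambda\,,\qquad\theta_\lambda=\theta_\lambda|_{q=0}+(t_1+t_2)\,\phi_\lambda\,.$$
Let $h_k(\lambda)$ be the number of boxes of $\lambda$ with hook length $k$.

\begin{lem}\label{two}
The series $\phi_\lambda$ is regular at $(1,-1)$ and at $(1,0)$, with values
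$$\phi_\lambda(1,-1)=\sum_kh_k(\lambda)f_k-nf_1\,,\qquad\phi_\lambda(1,0)=\sum_kk\,m_k(\lambda)f_k-nf_1\,.$$
\end{lem}

\begin{proof}
Pair the eigenvalue equation with $e^0_\lambda$. Since $\MM_0$ is self-adjoint,
$$\phi_\lambda\cdot\eta(e_\lambda,e^0_\lambda)=\eta(\BB e_\lambda,e^0_\lambda)\,.$$
At $(1,-1)$, the vector $e_\lambda=e^0_\lambda$ is a nonzero multiple of $\mathsf{s}_\lambda$ by (b) and (c), and $\eta$ is $(-1)^n$ times the Hall inner product. By the Murnaghan-Nakayama rule,
$$\langle\alpha_{-k}\alpha_k\mathsf{s}_\lambda,\mathsf{s}_\lambda\rangle=\langle\alpha_k\mathsf{s}_\lambda,\alpha_k\mathsf{s}_\lambda\rangle$$
is the number of removable rim hooks of length $k$, which is $h_k(\lambda)$. The first formula follows.

At $(1,0)$, regularity is clear. There $\theta_\lambda$ becomes the diagonal entry of \eqref{triangular} indexed by $\sigma(\lambda)$, for some permutation $\sigma$ of $\Part(n)$. The eigenvector $e_\lambda$ is then a combination of $|\sigma(\lambda)\rangle$ and terms of smaller length. Its value at $q=0$ is a nonzero multiple of $\mathsf{m}_\lambda$, in which $|\lambda\rangle$ occurs. So, for every $\lambda$, either $\sigma(\lambda)=\lambda$ or $\ell(\sigma(\lambda))>\ell(\lambda)$. A permutation with this property is the identity, and \eqref{triangular} gives the second formula.
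\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{irred}
Let $F$ be a field of characteristic $0$, and let $P=F((q^{1/N}))$. Then $\det(y-\MM)$ is irreducible over $P(t_1,t_2)$.
\end{prop}

\begin{proof}
Embed $P(t_1,t_2)$ in $F(t_1,t_2)((q^{1/N}))$. A nonconstant monic factor has the form $\prod_{\lambda\in S}(y-\theta_\lambda)$ for a nonempty set $S\subset\Part(n)$.

Since $\MM$ has degree 1, the polynomial $\det(y-\MM)$ is homogeneous in $y,t_1,t_2$. By Gauss's lemma, the factor is also a homogeneous polynomial over $P$. So $\sum_{\lambda\in S}\theta_\lambda$ is a linear form in $t_1,t_2$, and hence so is $(t_1+t_2)\sum_{\lambda\in S}\phi_\lambda$. The latter vanishes at $(1,-1)$. Therefore $\sum_{\lambda\in S}\phi_\lambda$ is independent of $t_1,t_2$. Comparing the coefficients of $f_k$ in Lemma \ref{two}, we find
$$\sum_{\lambda\in S}h_k(\lambda)=k\sum_{\lambda\in S}m_k(\lambda)\qquad\text{for all }k\,.$$

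Let $k$ be the largest hook length occurring in a member of $S$. Some $\mu\in S$ then has a part equal to $k$. Its largest hook length $\mu_1+\ell(\mu)-1$ is at most $k$, so $\ell(\mu)=1$. Thus every nonconstant factor has $\theta_{(n)}$ as a root. Since $\theta_{(n)}$ is a simple root, there is only one irreducible factor.
\end{proof}

\begin{prop}\label{scalar}
Let $(K,\partial)$ be a differential field extending $(\CC(q),q\frac{d}{dq})$. If $X\in\End(\cF^n)\otimes K(t_1,t_2)$ commutes with $\MM$ and $\partial\det(y-X)=0$, then $X$ is a scalar.
\end{prop}

\begin{proof}
Let $F\subset K$ be the kernel of $\partial$. Elements algebraic over $F$ are constant, so $q$ is transcendental over $F$. The constants of $K(t_1,t_2)$ are $F(t_1,t_2)$. Indeed, if a reduced fraction $A/A'$ is constant and some coefficient of $A'$ is $1$, then $A'$ divides $\partial A'$, which forces $\partial A'=\partial A=0$. Hence $\chi(y)=\det(y-X)$ lies in $F(t_1,t_2)[y]$.

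Suppose $X$ is not a scalar. Write $X$ as a polynomial matrix in $t_1,t_2$ divided by a polynomial. The conditions that the denominator is nonzero, that $X$ is not a scalar, that $[\MM,X]=0$, and that $\det(y-X)=\chi(y)$ are equations and inequations over $F(q)$ in finitely many coefficients. By the Nullstellensatz, they have a solution in a finite extension of $F(q)$. By the Newton-Puiseux theorem, we may therefore take $X$ to be defined over $P(t_1,t_2)$, where $P=\overline F((q^{1/N}))$.

Since $X$ commutes with $\MM$, it is diagonal in the basis $e_\lambda$. Its eigenvalues lie in $\overline F(t_1,t_2)((q^{1/N}))$ and are roots of $\chi$. A field is algebraically closed in its field of Laurent series, so the eigenvalues lie in $\overline F(t_1,t_2)\subset P(t_1,t_2)$. An eigenspace of $X$ is then a proper nonzero $\MM$-invariant subspace defined over $P(t_1,t_2)$, contrary to Proposition \ref{irred}.
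\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
The first assertion was proven in Section \ref{diveq}. Let $\RR$ and $\RR'$ belong to two admissible theories, with $\det\RR=\det\RR'$. The products agree, so we need only show $\RR=\RR'$.

By Proposition \ref{ode}(ii), $(\mathrm{ad}\,\MM)^3(\RR_1-\RR'_1)=0$. Since $\mathrm{ad}\,\MM$ is semisimple, the two theories have the same operator $\GG=[\MM,\RR_1]$. By Proposition \ref{ode}(i), both series satisfy the recursion
$$[\MM,\RR_{j+1}]=\partial\RR_j+\GG\RR_j\,.$$
Suppose $X=\RR_k-\RR'_k$ is the first nonzero difference. The cases $j=k-1$ and $j=k$ give
$$[\MM,X]=0\,,\qquad\partial X=[\MM,\,\RR_{k+1}-\RR'_{k+1}-\RR_1X]\,.$$
Consequently $X^{m-1}\partial X$ is a commutator, and $\partial\tr(X^m)=0$ for all $m\geq1$. So $\det(y-X)$ is constant,\footnote{Since $X$ is semisimple, this already shows that $\RR$ is determined by its value at $q=0$ or at $u=0$, the uniqueness underlying \cite[Theorems 1 and 3]{pt}.} and $X$ is a scalar by Proposition \ref{scalar}. But
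$$0=\det\RR-\det\RR'=z^k\tr X+O(z^{k+1})\,.$$
Hence $X=0$, a contradiction. \qed

\section{The restricted CohFTs}\label{restricted}

\subsection{Mumford's formula}
Let $B_{2m}$ be the Bernoulli numbers, and define the odd series
$$\beta(x)=\sum_{m>0}\frac{B_{2m}}{2m(2m-1)}\,x^{2m-1}\,.$$
For a family of nonsingular pointed curves with Hodge bundle $\mathbb{E}$ and a nonzero weight $\ww$, Mumford's calculation of $\mathrm{ch}(\mathbb{E})$ \cite{mum} gives
\begin{equation}\label{mumford}
e(\mathbb{E}^*\otimes\ww)=\ww^{\mathrm{rk}\,\mathbb{E}}\exp\Big(\sum_j\beta(\psi_j/\ww)-\sum_{m>0}\frac{B_{2m}}{2m(2m-1)}\frac{\kappa_{2m-1}}{\ww^{2m-1}}\Big)\,.
\end{equation}

\subsection{The Hilbert scheme}
The theory $\Omega|_{q=0}$ counts constant maps. It is semisimple, and by localization,
$$\Omega_{g,2}(v,w)\big|_{q=0}=\sum_\lambda v|_\lambda\,w|_\lambda\prod_{\ww}\frac{e(\mathbb{E}^*\otimes\ww)}{\ww}\,.$$
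The product runs over the tangent weights at $\lambda$. A box with arm length $a$ and leg length $l$ contributes the two weights
\begin{equation}\label{weights}
(a+1)t_1-lt_2\,,\qquad-at_1+(l+1)t_2\,.
\end{equation}
By \eqref{readR} and \eqref{mumford}, the $\RR$-matrix at $q=0$ multiplies $e^0_\lambda$ by $\exp\sum_\ww\beta(z/\ww)$. The determinant is independent of $q$ by Proposition \ref{ode}(iii), so
\begin{equation}\label{dethilb}
\log\det\RR^{\mathsf{Hilb}}=\sum_{\lambda\in\Part(n)}\ \sum_{\ww}\beta(z/\ww)\,.
\end{equation}

\subsection{The symmetric product}
The $\T$-fixed stable maps to $\Sym$ are the stable maps to $BS_n$. Such a map determines a degree $n$ cover $\widetilde C\to C$ branched only over the special points, and the virtual normal bundle is
\begin{equation}\label{normal}
\big(H^0(\widetilde C,\cO)-H^1(\widetilde C,\cO)\big)\otimes\CC^2\,.
\end{equation}
The degree 0 part of $\widetilde\Omega|_{u=0}$ is thus given by Hurwitz numbers times $(t_1t_2)^{-\chi(\cO_{\widetilde C})}$. After rescaling the basis by powers of $\sqrt{t_1t_2}$, the algebra is the center of the group algebra of $S_n$, which is semisimple.

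Over $\cM_{g,2}$, the space of covers is finite and \'etale. After a further finite \'etale base change, we mark on $\widetilde C$ all preimages of the two markings. The log canonical bundle of $\widetilde C$ is then pulled back from $C$. So the $\kappa$ classes of $\widetilde C$ are $n\kappa_m$, and the cotangent class at a point of ramification order $k$ over the $j$-th marking is $\psi_j/k$. By \eqref{readR} and \eqref{mumford}, the $\RR$-matrix at $u=0$ multiplies $I_\mu$ by $\exp\sum_j\big(\beta(z/\mu_jt_1)+\beta(z/\mu_jt_2)\big)$. As before,
\begin{equation}\label{detsym}
\log\det\RR^{\mathsf{Sym}}=\sum_kN_k(n)\Big(\beta\Big(\frac{z}{kt_1}\Big)+\beta\Big(\frac{z}{kt_2}\Big)\Big)\,,\qquad N_k(n)=\sum_{\mu\in\Part(n)}m_k(\mu)\,.
\end{equation}

\subsection{Hooks and parts}

\begin{lem}[\cite{bes,bm}]\label{hooks}
Let $a,l\geq0$ and $k=a+l+1$. Among all the partitions of $n$, there are exactly $N_k(n)$ boxes with arm length $a$ and leg length $l$.
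\end{lem}

\begin{proof}
Such boxes correspond to removable rim hooks with $k$ boxes and $l+1$ rows. For a partition $\nu$ and $j\in\mathbb{Z}$, let $y_j$ be the number of elements of $\{\nu_s-s\}_{s\geq1}$ in the interval $[j,j+k-1]$. Adding a rim hook of the given type moves an element from some $j$ to a vacant position $j+k$, past $l$ other elements. So addable hooks correspond to steps $(y_j,y_{j+1})=(l+1,l)$, and removable hooks to steps $(l,l+1)$.

The sequence $y_j$ passes from $k$ to $0$ by steps of size at most 1. Hence $\nu$ has exactly one more addable hook than removable hooks. Summing over $\nu\in\Part(n-k)$, the required count $N(n)$ satisfies
$$N(n)=N(n-k)+|\Part(n-k)|\,.$$
Deleting a part $k$ gives the same recursion for $N_k(n)$, and both counts vanish for $n<k$.
\end{proof}

\begin{prop}\label{dets}
We have $\det\RR^{\mathsf{Hilb}}=\det\RR^{\mathsf{Sym}}$ in $\Q(t_1,t_2)[[z]]$.
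\end{prop}

\begin{proof}
Fix $k$, and let $\ww_a=at_1-(k-a)t_2$. For a box of hook length $k$, the weights \eqref{weights} are $\ww_{a+1}$ and $-\ww_a$. Since $\beta$ is odd, Lemma \ref{hooks} shows that these boxes contribute
$$N_k(n)\sum_{a=0}^{k-1}\Big(\beta\Big(\frac{z}{\ww_{a+1}}\Big)-\beta\Big(\frac{z}{\ww_a}\Big)\Big)=N_k(n)\Big(\beta\Big(\frac{z}{kt_1}\Big)+\beta\Big(\frac{z}{kt_2}\Big)\Big)$$
to \eqref{dethilb}. The sum over $k$ is \eqref{detsym}.
\end{proof}

\subsection{Proof of Theorem \ref{crc}}
The derivations of $K_1$ and $K_2$ agree on $\CC(q)$, so they define a derivation of
$$A=K_1\otimes_{\CC(q)}K_2\,.$$
In characteristic 0, a tensor product of fields is reduced. Hence the localization $K$ of $A$ at any minimal prime is a field, and $A$ embeds in the product of these fields. The derivation extends to each $K$ by the quotient rule.

By Proposition \ref{adm}, both $\Omega$ and $\widetilde\Omega$ become admissible over $K$. By Proposition \ref{dets} and Theorem \ref{rigid}, they become equal.

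Fix $g$, the insertions, a monomial in $t_1^{\pm1},t_2^{\pm1}$, and a member of a basis of $H^*(\oM_{g,r},\Q)$. Let $c\in\Q[[q]]$ and $\widetilde c\in\CC[[u]]$ be the corresponding coefficients of $\Omega$ and $\widetilde\Omega$. They agree in every $K$, so
$$c\otimes1=1\otimes\widetilde c\quad\text{in }A\,.$$
Apply to the first factor a $\CC(q)$-linear projection $K_1\to\CC(q)$ fixing $1$. We find $\widetilde c\in\CC(q)$, and then $c=\widetilde c$. This rational function has no pole at $q=-1$, since $\widetilde c$ is a power series in $u$. It lies in $\Q(q)$, since its Taylor coefficients at $q=0$ are rational. \qed

\section{Local theories of curves}\label{local}

\subsection{Axioms and the divisor equation}
The gluing axioms for $\Lambda$ and $\widetilde\Lambda$ are the degeneration formulas for stable pairs and relative stable maps \cite{lw,li}. For the remaining axioms, we move an insertion onto a bubble as in \cite[Sections 4 and 5]{pt}.

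\begin{prop}\label{localadm}
The theories $\Lambda$ and $\widetilde\Lambda$ are admissible over $K_1$ and $K_2$ respectively.
\end{prop}

\begin{proof}
Let $\Theta$ be either theory, and let $x$ be its variable, $q$ or $u$. Let $\mathcal{N}$ be the moduli space, and let $\mathcal{C}'\to\mathcal{N}$ be the universal expansion of $\mathcal{C}$. Define $\tau\in H^2_\T(\mathcal{C}')$ as follows. For pairs, $\tau$ is the first Chern class of the push-forward of the universal sheaf along $\CC^2$. For maps, $\tau$ is the class of the branch divisor \cite{fp}. In both cases, the degree of $\tau$ on a fiber is the exponent of $x$.

For $a=0,1$, define $\Theta_{g,r}[\tau^a]$ by pulling the virtual class and the insertions back to $\mathcal{C}'$, multiplying by $\tau^a$, and pushing forward to $\mathcal{C}=\oM_{g,r+1}$. The contraction of an expanded curve onto its stable model has degree 1, so
\begin{equation}\label{taus}
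\Theta_{g,r}[\tau^0]=p^*\Theta_{g,r}\,,\qquad p_*\Theta_{g,r}[\tau^1]=x\frac{d}{dx}\Theta_{g,r}\,.
\end{equation}

By rigidification, as in \cite[Section 1.5]{mp}, $\Theta_{g,r}[\tau^a]$ is the theory of the universal local curve over $\oM_{g,r+1}$ in which the last marking is not relative and carries $\tau^a$. Degenerate to the normal cone of the last section. The marking moves to the bubble $\mathbb{P}(\mathbb{L}_{r+1}\oplus\cO)$, where $\mathbb{L}_{r+1}$ is the cotangent line. The degeneration formula gives
\begin{equation}\label{bubble}
\Theta_{g,r}[\tau^a](v_1,\ldots,v_r)=\Theta_{g,r+1}\big(v_1,\ldots,v_r,\mathsf{C}_a(\psi_{r+1})\big)\,.
\end{equation}
Here $\mathsf{C}_a(z)$ is the vector $\eta$-dual to the series of the {\em cap}, that is, of $\CC^2\times\mathbb{P}^1$ relative to $\infty$ with $\tau^a$ inserted at $0$. The series is equivariant also for the rotation of $\mathbb{P}^1$ with cotangent weight $z$ at $0$.

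With boundary condition $\mu$, the cap has virtual dimension $n+\ell(\mu)$. Every connected curve is constant in the $\CC^2$ direction and meets the relative divisor, so the evaluation map is proper. The coefficient of $|\mu\rangle$ in $\mathsf{C}_a$ is therefore a homogeneous polynomial in $t_1,t_2,z$ of degree $a-n+\ell(\mu)$. Hence
$$\mathsf{C}_0=c\,\one\,,\qquad\mathsf{C}_1=c_DD+(c_0z+c_1t_1+c_2t_2)\,\one\,,$$
where all the coefficients lie in $\CC[[x]]$.

By \eqref{genus0}, $\one$ is the unit of $\star$. The degree 0 part of \eqref{bubble} for $a=0$ and $(g,r)=(0,3)$ then gives $c=1$, which proves the unit axiom. For $a=1$, equations \eqref{taus} and \eqref{bubble} now yield
\begin{equation}\label{almost}
x\frac{d}{dx}\Theta_{g,r}=c_D\cdot p_*\Theta_{g,r+1}(\ldots,D)+c_0\,(2g-2+r)\,\Theta_{g,r}\,.
\end{equation}
Take $(g,r)=(0,3)$ with all insertions $\one$. The left side vanishes by \eqref{genus0}, and the first term on the right vanishes by the unit axiom. So $c_0=0$.

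To find $c_D$, we may set $z=0$ and $t_1+t_2=0$. For pairs, the terms of the cap with $d>0$ are divisible by $t_1+t_2$ \cite{mpt,op2}, and for $d=0$ the insertion $\tau$ is $D$. So $c_D=1$.

For maps, take the boundary condition $\mu=(2,1^{n-2})$. By Mumford's relation $c(\mathbb{E})c(\mathbb{E}^*)=1$, the $\CC^2$ directions contribute only the scalar $(t_1t_2)^{-\chi(\cO)}$. The space of relative maps to $\mathbb{P}^1$ has virtual dimension $b$, so only $b=1$ contributes to the integral of $\tau$. There $\chi(\cO)=n-1$, and the integral is the Hurwitz number $1/\zz(\mu)$. The cap series is thus $u\cdot\eta(I_\mu,I_\mu)$, so $c_DD=uI_\mu$ and $c_D=iu$.

In both cases, \eqref{almost} is the divisor equation \eqref{divisor}. Finally, the evaluation maps of $\mathcal{N}$ are proper, as for the cap, and the virtual dimension is independent of $d$ or $b$. The argument of Proposition \ref{adm} places the coefficients of $\Theta$ in $\CC[[x]][t_1^{\pm1},t_2^{\pm1}]$.
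\end{proof}

\subsection{Proof of Theorem \ref{triangle}}
By Proposition \ref{localadm} and Theorem \ref{rigid}, we need only match the determinants of the $\RR$-matrices, which are constant. By Section \ref{recover}, it suffices to prove
$$\Lambda|_{q=0}=\Omega|_{q=0}\,,\qquad\widetilde\Lambda|_{u=0}=\widetilde\Omega|_{u=0}\,.$$

The sheaf of a stable pair pushes forward to a vector bundle of rank $n$ and degree $d$ on the expanded curve. The bundle is generically generated by global sections on every component. For $d=0$ it is therefore trivial, so the pair is pulled back from a subscheme of $\CC^2$, and stability excludes expansions. The moduli space is $\oM_{g,r}\times\Hilb$. By the K\"unneth formula, the obstruction bundle is $\mathbb{E}^*\otimes\mathrm{Tan}(\Hilb)$, as for constant maps to $\Hilb$.

A $\T$-fixed relative stable map with $b=0$ is an admissible cover of a stable curve. The space of such covers is generically nonsingular of the expected dimension, and its normalization is the space of stable maps to $BS_n$ \cite{acv}. The virtual normal bundle is \eqref{normal} in both theories, so the classes agree.

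Hence $\Lambda=\Omega$ and $\widetilde\Lambda=\widetilde\Omega$. The last assertion follows from Theorem \ref{crc}. \qed

\begin{thebibliography}{99}

\bibitem{acv} D. Abramovich, A. Corti, and A. Vistoli, {\em Twisted bundles and admissible covers}, Comm. Algebra {\bf 31} (2003).

\bibitem{agv} D. Abramovich, T. Graber, and A. Vistoli, {\em Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. {\bf 130} (2008).

\bibitem{bm} R. Bacher and L. Manivel, {\em Hooks and powers of parts in partitions}, S\'em. Lothar. Combin. {\bf 47} (2002), B47d.

\bibitem{bes} C. Bessenrodt, {\em On hooks of Young diagrams}, Ann. Comb. {\bf 2} (1998).

\bibitem{bg} J. Bryan and T. Graber, {\em The crepant resolution conjecture}, in Algebraic geometry, Seattle 2005, Proc. Sympos. Pure Math. {\bf 80} (2009).

\bibitem{bp} J. Bryan and R. Pandharipande, {\em The local Gromov-Witten theory of curves}, J. Amer. Math. Soc. {\bf 21} (2008).

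\bibitem{fp} B. Fantechi and R. Pandharipande, {\em Stable maps and branch divisors}, Compositio Math. {\bf 130} (2002).

\bibitem{giv} A. Givental, {\em Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

\bibitem{ipt} A. Iribar L\'opez, R. Pandharipande, and H.-H. Tseng, {\em Gromov-Witten theory of $\Hilb$ and Noether-Lefschetz theory of $\mathcal{A}_g$}, arXiv:2506.12438.

\bibitem{li} J. Li, {\em A degeneration formula of GW-invariants}, J. Differential Geom. {\bf 60} (2002).

\bibitem{lw} J. Li and B. Wu, {\em Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. {\bf 23} (2015).

\bibitem{loo} E. Looijenga, {\em Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel-Jacobi map}, J. Algebraic Geom. {\bf 5} (1996).

\bibitem{mac} I. G. Macdonald, {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

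\bibitem{mp} D. Maulik and R. Pandharipande, {\em A topological view of Gromov-Witten theory}, Topology {\bf 45} (2006).

\bibitem{mpt} D. Maulik, R. Pandharipande, and R. Thomas, {\em Curves on $K3$ surfaces and modular forms}, J. Topol. {\bf 3} (2010).

\bibitem{mil} E. Miller, {\em The homology of the mapping class group}, J. Differential Geom. {\bf 24} (1986).

\bibitem{mum} D. Mumford, {\em Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Birkh\"auser, 1983.

\bibitem{n1} D. Nesterov, {\em Quasimaps to moduli spaces of sheaves}, Forum Math. Pi (2025).

\bibitem{n2} D. Nesterov, {\em Gromov-Witten/Hurwitz wall-crossing}, arXiv:2208.00889.

\bibitem{n3} D. Nesterov, {\em On the Hilbert-Chow crepant resolution conjecture}, arXiv:2601.03036.

\bibitem{op} A. Okounkov and R. Pandharipande, {\em Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. {\bf 179} (2010).

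\bibitem{op2} A. Okounkov and R. Pandharipande, {\em The local Donaldson-Thomas theory of curves}, Geom. Topol. {\bf 14} (2010).

\bibitem{op3} A. Okounkov and R. Pandharipande, {\em The quantum differential equation of the Hilbert scheme of points in the plane}, Transform. Groups {\bf 15} (2010).

\bibitem{ppz} R. Pandharipande, A. Pixton, and D. Zvonkine, {\em Relations on $\oM_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. {\bf 28} (2015).

\bibitem{pt} R. Pandharipande and H.-H. Tseng, {\em Higher genus Gromov-Witten theory of $\Hilb$ and $\mathsf{CohFTs}$ associated to local curves}, Forum Math. Pi {\bf 7} (2019). Section numbers refer to arXiv:1707.01406, version of May 2019.

\bibitem{svw} A. Sommese, J. Verschelde, and C. Wampler, {\em Symmetric functions applied to decomposing solution sets of polynomial systems}, SIAM J. Numer. Anal. {\bf 40} (2002).

\bibitem{t} C. Teleman, {\em The structure of 2D semi-simple field theories}, Invent. Math. {\bf 188} (2012).

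\end{thebibliography}

\end{document}
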